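\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\del}{\partial}
\newcommand{\Ga}{\Gamma}
\newcommand{\x}{\times}
\newcommand{\wt}{\widetilde}
\newcommand{\braket}[2]{\langle#1,#2\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{corl}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remk}{Remark}

\title{Sharp stability of Hudson's theorem in\\
phase-space quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

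\begin{document}

\maketitle

\begin{abstract}
Hudson's theorem, that a pure state with nonnegative Wigner function is
Gaussian, is shown to be stable, and the order of its modulus of
stability is determined. If a state with $N$ degrees of freedom has
Wigner negativity and impurity adding up to at most~$\eps$, then its
fidelity with some pure Gaussian state is at least
$1 - CN^2/\log(1/\eps)$. The constant $C$ is absolute, and no bound on
the energy is assumed. Cubic phase states are used to show that neither
the logarithm nor the factor $N^2$ can be improved, either for pure
states or for mixed states with nonnegative Wigner function.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this paper is the extent to which a quantum state can
resemble a probability distribution on phase space. For pure states,
the exact answer was found by Hudson~\cite{Hudson} for one degree of
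freedom and by Soto and Claverie~\cite{SotoC} in general: the Wigner
function is nonnegative only if the state is Gaussian. The theorem has
been extended to generalized functions~\cite{Janssen} and to
finite-dimensional systems~\cite{Gross}. It now plays a basic role in
quantum information, where nonnegative Wigner functions permit
classical simulation~\cite{MariE} and the integral of the negative part
serves as a measure of nonclassicality
\cite{KenfackZ,AlbarelliGPF,TakagiZ}.

No state prepared in a laboratory is exactly pure, and no measurement
establishes exact positivity. One therefore wants to know whether a
state which almost satisfies Hudson's hypotheses is almost Gaussian.
The mixed states with nonnegative Wigner function form a large and
poorly understood set~\cite{BrockerW}; it has recently been found to
contain states of lower Wigner entropy than the vacuum
\cite{He,VanHerstraetenCC}. The closest earlier work on our question is
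that of Mandilara, Karpov and Cerf~\cite{MandilaraKC}. For one degree of
freedom, they bounded the non-Gaussianity of such a state in terms of
its purity and its covariance matrix; their bounds are not tight. We
know of no earlier stability estimate, even a qualitative one, which is
uniform over all states. Compactness does not supply one, since a
sequence of states may spread over phase space in such a way that its
overlap with every Gaussian tends to zero.

We settle the question here, up to absolute constants. Among all states
whose negativity and impurity add up to at most~$\eps$, the largest
infidelity to the set of pure Gaussian states is of order
$$
\min\Bigl\{ 1,\ \frac{N^2}{\log(1/\eps)} \Bigr\},
$$
uniformly in $\eps$ and in the number $N$ of degrees of freedom
(Theorems~\ref{th:main} and~\ref{th:optimal}).

Our argument can be phrased in terms of the twisted product, as treated by
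Gracia-Bondía and Várilly~\cite{GBV}. They present it as a matrix
product, with matrix units generated from one Gaussian idempotent, and
they use its tracial property to extend it to an algebra of
multipliers. Here, the trace against outer products of coherent states converts approximate
positivity into inequalities for the generating function of the matrix
of a state. These inequalities forbid the Gaussian fidelity to take
intermediate values. Gaussian weights then deform an arbitrary almost
positive state continuously towards a Gaussian, so that small values of
the fidelity are forbidden too.

In Sec.~\ref{sec:idempotents}, we fix notations and derive the two
basic inequalities. In Sec.~\ref{sec:local}, we prove stability for
states whose Gaussian fidelity is at least one half. In
Sec.~\ref{sec:multipliers}, we remove that restriction and pass to
mixed states. In Sec.~\ref{sec:optimality}, we construct states which
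show that the estimate has the right order.

\section{States and the twisted product}
\label{sec:idempotents}

We write $u = (q,p)$ for points of $\bR^{2N}$ and $du$ for Lebesgue
measure. As in~\cite{GBV}, units are chosen so that $\hbar = 2$. Scalar
products are linear in the second variable. A \textit{state} is a
positive operator of trace one on $L^2(\bR^N)$, and a unit vector
$\psi$ is identified with the state $\ketbra\psi\psi$. The Wigner
function of a trace-class operator $A$ with kernel $A(x,x')$ is
\begin{equation}
W_A(q,p) := (2\pi)^{-N} \int A(q + y, q - y)\, e^{-ip\cdot y} \,dy.
\label{eq:Wigner}
\end{equation}
It is bounded and continuous, as one sees by expanding $A$ in operators
of rank one. The Weyl symbol $f_A := (4\pi)^N W_A$ satisfies
$f_{AB} = f_A \x f_B$, where $\x$ is the twisted product, so pure
states correspond to minimal idempotents. In this notation the tracial
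property of~$\x$ reads
\begin{equation}
\tr(AB) = (4\pi)^N \int W_A(u)\, W_B(u) \,du.
\label{eq:trace}
\end{equation}

\begin{defn}
A \textit{Gaussian} is a unit vector in $L^2(\bR^N)$ which is the
exponential of a complex polynomial of degree two. The
\textit{negativity} and the \textit{Gaussian fidelity} of a state
$\rho$ are
$$
\nu(\rho) := \int \max\{-W_\rho(u), 0\} \,du, \qquad
\Ga(\rho) := \sup_{\gamma\ \mathrm{Gaussian}} \braket{\gamma}{\rho\gamma}.
$$
Its \textit{impurity} is $1 - \tr\rho^2$.
\end{defn}

The function $\psi \mapsto \Ga(\psi)^{1/2}$ is $1$-Lipschitz on unit
vectors. The vacuum is $\psi_0(x) := (2\pi)^{-N/4} e^{-x^2/4}$. Its
Wigner function $W_0$ is the standard normal density on~$\bR^{2N}$, and
its symbol is the idempotent $f_0$ of~\cite{GBV}. To each
$z = (q - ip)/2 \in \bC^N$ we attach the point $u_z := (q,p)$, with
$|u_z| = 2|z|$, and the coherent state
$$
\psi_z(x) := e^{ip\cdot(x - q/2)/2}\, \psi_0(x - q).
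$$
On $\bC^N$, $dz$ will denote $\pi^{-N}$ times Lebesgue measure; then
$\int \ketbra{\psi_z}{\psi_z} \,dz = 1$. A Gaussian integration
in~\eqref{eq:Wigner} gives, for $B = \ketbra{\psi_z}{\psi_w}$,
\begin{equation}
|W_B(u)| = W_0(u - u_{(z+w)/2}),
\label{eq:midpoint-unit}
\end{equation}
and $W_B$ is positive when $z = w$.

Let $h_m$, for $m \in \bN^N$, be the normalized Hermite functions, with
$h_0 = \psi_0$. The symbols of the operators $\ketbra{h_m}{h_n}$ are
the matrix units $f_{mn}$ of~\cite{GBV}. If $\psi = \sum_m c_m h_m$,
its idempotent is $\sum c_m \bar c_n f_{mn}$, and we encode this matrix
by the \textit{Bargmann function}
$$
F(z) := \sum_m c_m \frac{z^m}{\sqrt{m!}}
= e^{|z|^2/2} \braket{\psi_z}{\psi}.
$$
The map $\psi \mapsto F$ is unitary onto the Fock space of entire
functions with $\|F\|^2 := \int |F|^2 e^{-|z|^2} \,dz < \infty$. We
shall use two standard facts \cite[Chaps.~1 and~4]{Folland}. First, the
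Gaussians correspond exactly to the unit vectors of Fock space which
are exponentials of polynomials of degree at most two. Secondly, the
\textit{Gaussian unitaries}, generated by phases, phase-space
translations and metaplectic operators, permute the Gaussians
transitively and act on Wigner functions by affine symplectic changes
of variables.

\begin{lema}
\label{lm:normal-form}
After applying a Gaussian unitary to a unit vector $\psi$, we may
assume that $|F(0)|^2 = \Ga(\psi)$ and that $F$ has no terms of degree
one or two.
\end{lema}

\begin{proof}
Take Gaussians $\gamma_j$ with
$|\braket{\gamma_j}{\psi}|^2 \to \Ga(\psi)$. Since $\Ga(\psi) > 0$, a
subsequence converges weakly to some $g$ with $0 < \|g\| \leq 1$, and
the Bargmann functions converge locally uniformly. By Hurwitz's theorem
the limit has no zeros, and the third derivatives of its logarithm
vanish. Hence $g/\|g\|$ is a Gaussian, and it attains the supremum. We
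move it to~$\psi_0$.

Let $G$ be a homogeneous polynomial of degree one or two. For small
complex~$t$, $e^{tG}$ represents a multiple of a Gaussian, and
$e^{tG} = 1 + tG + O(|t|^2)$ in Fock space. Thus
$\|e^{tG}\| = 1 + O(|t|^2)$, and maximality gives
$|F(0) + \bar t \braket{G}{F}| \leq |F(0)| + O(|t|^2)$. It follows that
$\braket{G}{F} = 0$.
\end{proof}

The next notion lets us treat negativity and impurity together.

\begin{defn}
\label{df:almost-positive}
A unit vector $\psi$ is \textit{$\dl$-positive} if there are a positive
trace-class operator $\sigma$ and a nonnegative $k \in L^1(\bR^{2N})$
such that
$$
V := W_\psi + W_\sigma + k \geq 0 \quad\text{a.e.}, \qquad
\tr\sigma + \|k\|_1 \leq \dl.
$$
\end{defn}

This property is preserved by Gaussian unitaries. For
$f \in L^1 + L^\infty$ on~$\bR^{2N}$, put
$$
\wt f(z) := 2^N \int f(u)\, e^{-|u - u_z|^2/2} \,du.
$$
By \eqref{eq:trace}, $\wt W_A(z) = \braket{\psi_z}{A\psi_z}$. With the
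data of Definition~\ref{df:almost-positive}, we write
$$
H(z) := \wt W_\psi(z) = |F(z)|^2 e^{-|z|^2}, \qquad
E := \wt W_\sigma + \wt k, \qquad \kappa := 2^N \dl.
$$
Then $\wt V = H + E$, both terms of $E$ are nonnegative, and
\begin{equation}
0 \leq H \leq \Ga(\psi) \leq 1, \quad \int H \,dz = 1, \qquad
0 \leq E \leq \kappa, \quad \int E \,dz \leq \dl.
\label{eq:sizes}
\end{equation}

\begin{prop}
\label{pr:two-inequalities}
If $\psi$ is $\dl$-positive, then for all $z \in \bC^N$,
\begin{align}
\wt V(z)\, \wt V(-z) &\geq e^{-4|z|^2}\, \wt V(0)^2,
\label{eq:convex} \\
\sqrt{H(0) H(2z)} &\leq H(z) + 2E(z) + \sqrt{\kappa E(2z)}.
\label{eq:concave}
\end{align}
\end{prop}

\begin{proof}
Since $e^{-|u - u_z|^2/4} e^{-|u + u_z|^2/4} = e^{-2|z|^2} e^{-u^2/2}$,
the Schwarz inequality for the positive measure $V\,du$
yields~\eqref{eq:convex}.

Now let $B := \ketbra{\psi_0}{\psi_{2z}}$, so that
$|\braket{\psi}{B\psi}| = \sqrt{H(0)H(2z)}$. From~\eqref{eq:trace},
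$$
\braket{\psi}{B\psi} = (4\pi)^N \int (V - k)\, W_B \,du - \tr(\sigma B).
$$
By \eqref{eq:midpoint-unit}, the first term on the right has modulus at
most $\wt V(z) + \w t k(z) \leq H(z) + 2E(z)$. Since $\sigma$ is
positive,
$|\tr(\sigma B)|^2 \leq \wt W_\sigma(0)\, \wt W_\sigma(2z)
\leq \kappa E(2z)$. This proves~\eqref{eq:concave}.
\end{proof}

\begin{remk}
Inequality~\eqref{eq:convex} is a quantitative form of Hudson's
observation~\cite{Hudson} that positivity prevents $F$ from vanishing.
A midpoint inequality like~\eqref{eq:concave}, for the wave function
itself and without error terms, is a step in Gross's proof of the
discrete theorem~\cite{Gross}.
\end{remk}

\section{Stability near a Gaussian}
\label{sec:local}

In this section $\psi$ is a $\dl$-positive unit vector, normalized as
in Lemma~\ref{lm:normal-form}, and we suppose that
$$
\dl = e^{-L}, \qquad L \geq 10^6 N^2, \qquad H(0) = \Ga(\psi) \geq \tfrac12.
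$$
We set
$$
R := \sqrt{L/8}, \qquad r := R/16, \qquad
\eta := e^{-3r^2/16} = e^{-3L/32768}.
$$
The size of $L$ ensures that $8\kappa \leq e^{-L/2}$ and
$\kappa \leq \eta \leq e^{-L/11000} \leq 1/40$. We write $\del F$ for
the vector of complex partial derivatives of~$F$.

\begin{lema}
\label{lm:inside}
For $|z| \leq r$,
$$
H(z) \leq e^{-3|z|^2/4}, \qquad
|\del F(z)| \leq \frac{16|z|^2}{R}\, |F(z)|.
$$
\end{lema}

\begin{proof}
We have $\wt V(0) \geq \frac12$ and $\wt V \leq 2$. For $|z| < R$,
\eqref{eq:convex} therefore gives
$$
H(z) \geq \tfrac18 e^{-4|z|^2} - \kappa > \tfrac18 e^{-L/2} - \kappa \geq 0.
$$
Thus $F = F(0) e^P$ on the ball $|z| < R$, where $P$ is holomorphic and
vanishes to third order at~$0$. Since $H(z) \leq H(0)$, we get
$\Re P \leq |z|^2/2 \leq R^2/2$.

Carathéodory's inequality states that if
$\Re \sum_{j\geq1} a_j \zeta^j \leq M$ for $|\zeta| < R$, then
$|a_j| \leq 2MR^{-j}$. Applying it on each complex line through the
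origin, we find
$$
|P(z)| \leq \sum_{j\geq3} R^{2-j} |z|^j \leq \frac{2|z|^3}{R}
\qquad\text{for } |z| \leq R/2.
$$
For $|z| \leq r$ this gives $2|P(z)| \leq |z|^2/4$, which is the first
assertion. Cauchy's estimate on the complex discs of radius $|z|$
centred at~$z$ gives $|\del P(z)| \leq 16|z|^2/R$, which is the second.
\end{proof}

\begin{remk}
Bounding the higher coefficients of a logarithm by means of a zero-free
region is the method used in quantitative versions of Marcinkiewicz's
theorem on characteristic functions; see \cite{EremenkoF,MichelenS}.
\end{remk}

Lemma~\ref{lm:inside} leaves open the possibility that much of the
state lies very far from the origin. This is excluded
by~\eqref{eq:concave}.

\begin{lema}
\label{lm:outside}
$\displaystyle \int_{|z| \geq r} H \,dz \leq 40 \cdot 4^N \eta$.
\end{lema}

\begin{proof}
Squaring \eqref{eq:concave} and using $H(0) \geq \frac12$, we obtain
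\begin{equation}
H(2z) \leq 4 \bigl( H(z) + 2E(z) \bigr)^2 + 4\kappa E(2z).
\label{eq:doubling}
\end{equation}
Since $E \leq \kappa \leq \eta$, the bound $H(z) \leq \eta$ implies
$H(2z) \leq 40\eta^2 \leq \eta$. By Lemma~\ref{lm:inside},
$H \leq \eta$ on the shell $r/2 \leq |z| \leq r$. By induction,
$H(z) \leq \eta$ whenever $|z| \geq r/2$. For such $z$,
\eqref{eq:doubling} now yields
$$
H(2z) \leq 12\eta \bigl( H(z) + 2E(z) \bigr) + 4\eta E(2z).
$$
Integrating over $|z| \geq r/2$ and using~\eqref{eq:sizes}, we conclude
that
$$
\int_{|z| \geq r} H \,dz \leq 12 \cdot 4^N \eta (1 + 2\dl) + 4\eta\dl
\leq 40 \cdot 4^N \eta. \qedhere
$$
\end{proof}

\begin{prop}
\label{pr:local}
If $\psi$ is $e^{-L}$-positive with $L \geq 10^6 N^2$, and if
$\Ga(\psi) \geq \frac12$, then
$$
1 - \Ga(\psi) \leq 10^5 N^2/L \leq \tfrac1{10}.
$$
\end{prop}

\begin{proof}
In the normal form of Lemma~\ref{lm:normal-form},
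$1 - \Ga(\psi) = \|F - F(0)\|^2$. We split this integral at $|z| = r$.
Since $\int_{|z| \geq r} e^{-|z|^2} \,dz \leq 2^N e^{-r^2/2}
\leq 2^N\eta$, Lemma~\ref{lm:outside} gives
\begin{equation}
\int_{|z| \geq r} |F - F(0)|^2 e^{-|z|^2} \,dz
\leq 82 \cdot 4^N \eta \leq e^{-L/22000} \leq \frac{22000}{L}.
\label{eq:outer}
\end{equation}

Let $G$ be a homogeneous polynomial of degree~$j$. Then
$\sum_l \|\del_l G\|^2 = j\|G\|^2$, and $\|G\|^2$ is
$(N + j - 1)!/(N - 1)!$ times the mean of $|G|^2$ on the unit sphere.
Hence on that sphere the mean of $|\del G|^2$ is $j(N + j - 1)$ times
the mean of~$|G|^2$, and this factor is at least $3N$ when $j \geq 3$.
The homogeneous parts of $F$ are orthogonal on every sphere centred
at~$0$, and so are their gradients. Integrating over radii and using
Lemma~\ref{lm:inside}, we get
$$
\int_{|z| < r} |F - F(0)|^2 e^{-|z|^2} \,dz
\leq \frac{1}{3N} \int_{|z| < r} |z|^2\, |\del F|^2 e^{-|z|^2} \,dz
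\leq \frac{256}{3NR^2} \int_{|z| < r} |z|^6 H \,dz.
$$
In the last integral, the region $|z|^2 \leq 4N$ contributes at most
$64N^3$. On the rest, $H \leq e^{-N} e^{-|z|^2/2}$ by
Lemma~\ref{lm:inside}, so the rest contributes at most
$$
e^{-N} \int |z|^6 e^{-|z|^2/2} \,dz
= e^{-N} 2^{N+3} N(N + 1)(N + 2) \leq 48N^3.
$$
As $R^2 = L/8$, the inner part is at most $77000\,N^2/L$. Adding
\eqref{eq:outer} completes the proof.
\end{proof}

\section{Gaussian multipliers and the stability theorem}
\label{sec:multipliers}

By Proposition~\ref{pr:local}, a sufficiently positive vector cannot
have Gaussian fidelity in the interval $[\frac12,\frac9{10})$. We now
join every such vector to the neighbourhood of the Gaussians by a path
along which little positivity is lost.

For $a \in \bR^N$ and $t \geq 0$, let $g_t(q) := e^{-t|q - a|^2/4}$. As
a function on phase space, $g_t$ belongs to the multiplier algebra
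of~\cite{GBV}; it is the symbol of the operator of multiplication
by~$g_t(x)$. Since $g_t(q + y)\, g_t(q - y) = g_t(q)^2 e^{-ty^2/2}$,
formula~\eqref{eq:Wigner} shows that $W_{g_t A g_t} = T_t W_A$ for
$t > 0$, where
\begin{equation}
(T_t f)(q,p) := (g_t \x f \x g_t)(q,p)
= g_t(q)^2 \int f(q, p - p')\, \frac{e^{-p'^2/2t}}{(2\pi t)^{N/2}} \,dp'.
\label{eq:sandwich}
\end{equation}
In particular, $T_t$ takes nonnegative functions to nonnegative
functions.

To choose the centre $a$, we use the maximal inequality which follows
from Besicovitch's covering theorem, whose constant in $\bR^N$ is at
most $5^N$~\cite{FurediL}. Namely, let $\phi,\chi \geq 0$ be integrable
on~$\bR^N$ and let $\beta > 0$. Let $X$ be the set of points which are
the centre of some ball $B$ with $\int_B \chi > \beta \int_B \phi$.
Then
\begin{equation}
\int_X \phi \,dx \leq \frac{5^N}{\beta} \int \chi \,dx.
\label{eq:maximal}
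\end{equation}

\begin{prop}
\label{pr:path}
Let $\psi$ be $\dl$-positive, with $\dl > 0$. There is a point
$a \in \bR^N$ such that the unit vectors
$\psi^t := g_t\psi/\|g_t\psi\|$ are $(2 \cdot 5^N \dl)$-positive for
all $t \geq 0$, and $\Ga(\psi^t) \to 1$ as $t \to \infty$.
\end{prop}

\begin{proof}
Take $\sigma$ and $k$ as in Definition~\ref{df:almost-positive}, and
write $\sigma = \sum_j \ketbra{\xi_j}{\xi_j}$. Put
$$
\phi(x) := |\psi(x)|^2, \qquad
\chi(x) := \sum_j |\xi_j(x)|^2 + \int k(x,p) \,dp,
$$
so that $\int \phi = 1$ and $\int \chi \leq \dl$. With
$\beta := 2 \cdot 5^N \dl$, \eqref{eq:maximal} gives
$\int_X \phi \leq \frac12$. By Lebesgue's differentiation theorem, we
can choose $a \notin X$ such that $\psi(a) \neq 0$ and
$$
D(s) := s^{-N} \int_{|x - a| < s} |\psi(x) - \psi(a)|^2 \,dx \to 0
\quad\text{as } s \to 0.
$$

For $t > 0$, the function $g_t^2$ is a positive superposition of
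indicators of balls centred at~$a$:
$$
g_t(x)^2 = \int_0^\infty 1_{\{|x - a| < s\}}\, ts\, e^{-ts^2/2} \,ds.
$$
Since $a \notin X$, this and \eqref{eq:sandwich} imply
$$
\tr(g_t \sigma g_t) + \|T_t k\|_1 = \int g_t^2 \chi \,dx
\leq \beta \int g_t^2 \phi \,dx = \beta\, \|g_t\psi\|^2.
$$
Moreover, $W_{g_t\psi} + W_{g_t \sigma g_t} + T_t k = T_t V \geq 0$.
Dividing by $\|g_t\psi\|^2$, we see that $\psi^t$ is $\beta$-positive.
For $t = 0$ this holds by hypothesis.

The same superposition gives
$$
\frac{\|g_t\psi - \psi(a) g_t\|^2}{\|g_t\|^2}
= (2\pi)^{-N/2} \int_0^\infty D(s/\sqrt t)\, s^{N+1} e^{-s^2/2} \,ds.
$$
The function $D$ is bounded, because $\psi \in L^2$, so the right hand
side tends to $0$ as $t \to \infty$. Since $g_t/\|g_t\|$ is a Gaussian
and $\psi(a) \neq 0$, we obtain $\Ga(\psi^t) \to 1$.
\end{proof}

\begin{remk}
Up to a constant, $g_t$ describes a Gaussian measurement of position
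with outcome~$a$. That such measurements do not increase negativity on
average is known \cite{AlbarelliGPF,TakagiZ}, and localization by
Gaussian weights is familiar from the work of Eldan~\cite{Eldan}. The
role of the maximal inequality is to find one outcome which is good at
every resolution.
\end{remk}

\begin{thm}
\label{th:almost-positive}
If $\psi$ is $\dl$-positive and $0 < \dl < 1$, then
$$
1 - \Ga(\psi) \leq \frac{2 \cdot 10^6 N^2}{\log(1/\dl)}.
$$
\end{thm}

\begin{proof}
Let $L := \log(1/\dl)$. We may suppose that $L \geq 2 \cdot 10^6 N^2$,
for otherwise the right hand side exceeds~$1$. Then
$2 \cdot 5^N \dl \leq e^{-L/2}$, so all the vectors $\psi^t$ of
Proposition~\ref{pr:path} are $e^{-L/2}$-positive. By
Proposition~\ref{pr:local}, $\Ga(\psi^t)$ never lies in
$[\frac12,\frac9{10})$. But $t \mapsto \Ga(\psi^t)$ is continuous on
$[0,\infty)$ and tends to~$1$. Hence its initial value $\Ga(\psi)$ is
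at least~$\frac9{10}$, and Proposition~\ref{pr:local} applies to $\psi$
itself.
\end{proof}

We can now state the stability theorem for arbitrary states.

\begin{thm}
\label{th:main}
Let $\rho$ be a state on $L^2(\bR^N)$, and let $0 < \eps < 1$. If
$\nu(\rho) + 1 - \tr\rho^2 \leq \eps$, then
$$
1 - \Ga(\rho) \leq \frac{5 \cdot 10^6 N^2}{\log(1/\eps)}.
$$
\end{thm}

\begin{proof}
The estimate is trivial unless $\eps \leq \frac14$. Let $\lambda$ be
the largest eigenvalue of~$\rho$, with unit eigenvector~$\psi$; then
$\lambda \geq \tr\rho^2 \geq 1 - \eps$. Put
$\sigma := \lambda^{-1}\rho - \ketbra\psi\psi$ and
$k := \lambda^{-1} \max\{-W_\rho, 0\}$. Then $\sigma$ is positive,
$W_\psi + W_\sigma + k \geq 0$, and
$$
\tr\sigma + \|k\|_1 = \frac{1 - \lambda + \nu(\rho)}{\lambda}
\leq \frac{\eps}{1 - \eps} \leq \sqrt\eps.
$$
Since $\Ga(\rho) \geq \lambda\,\Ga(\psi)$,
Theorem~\ref{th:almost-positive} gives
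$$
1 - \Ga(\rho) \leq \eps + \frac{4 \cdot 10^6 N^2}{\log(1/\eps)}.
$$
The result follows, because $\eps \leq 1/\log(1/\eps)$.
\end{proof}

\begin{corl}
\label{cr:negativity}
Every non-Gaussian unit vector $\psi \in L^2(\bR^N)$ satisfies
$$
\nu(\psi) \geq \exp\Bigl( -\frac{2 \cdot 10^6 N^2}{1 - \Ga(\psi)} \Bigr).
$$
\end{corl}

\begin{proof}
By Lemma~\ref{lm:normal-form}, $\Ga(\psi) < 1$. We may assume
$\nu(\psi) < 1$. Taking $\sigma = 0$, we see that $\psi$ is
$\dl$-positive for every $\dl > \nu(\psi)$, and
Theorem~\ref{th:almost-positive} applies.
\end{proof}

\section{Optimality properties}
\label{sec:optimality}

The proof of Proposition~\ref{pr:local} suggests that the extreme case
is a cubic term in $\log F$ which is as large as possible in many
directions. We realize this with the cubic phase states of Gottesman,
Kitaev and Preskill~\cite{GKP}, in several variables. For a real
symmetric trilinear form $S$ on $\bR^N$, let $\|S\|$ be the supremum of
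$|S(x,y,w)|$ over unit vectors, and let
$\|S\|_2^2 := \sum_{i,j,l} S_{ijl}^2$. The following is a standard
application of random signs.

\begin{lema}
\label{lm:form}
For each $N$ there is such a form $S_0$ with $\|S_0\| \leq 1$ and
$\|S_0\|_2 = N/21$.
\end{lema}

\begin{proof}
Let $S$ be symmetric, with independent random signs $S_{ijl}$ for
$i \leq j \leq l$; then $\|S\|_2 = N^{3/2}$. For fixed unit vectors,
$S(x,y,w)$ is a sum of these signs with coefficients whose squares add
up to at most~$6$. By Hoeffding's inequality,
$|S(x,y,w)| > 10.5\sqrt N$ with probability at most $2e^{-9N}$. The
unit sphere has a $\frac16$-net of at most $13^N$ points, and $\|S\|$
is at most twice the maximum of $|S|$ over triples from the net. Since
$2e^{-9N} 13^{3N} < 1$, some choice of signs has
$\|S\| \leq 21\sqrt N$. Take $S_0 := S/(21\sqrt N)$.
\end{proof}

For the rest of this section, we fix $L \geq 100N^2$ and put
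$$
\theta := 2\sqrt L \geq 20N, \qquad \tau := \frac{1}{24\theta}, \qquad
S := \tau S_0, \qquad \psi(x) := e^{iS(x,x,x)/2}\, \psi_0(x).
$$

\begin{prop}
\label{pr:cubic-negativity}
We have $\nu(\psi) \leq e^{-L}$, and $W_\psi(u) \geq -e^{1 - L - |u|}$
for all~$u$.
\end{prop}

\begin{proof}
From \eqref{eq:Wigner},
$W_\psi(q,p) = \psi_0(q)^2 \Lambda\bigl( p - 3S(q,q,\cdot) \bigr)$,
where
$$
\Lambda(p) := (2\pi)^{-N} \int
\exp\bigl( -\tfrac12 y^2 + iS(y,y,y) - ip\cdot y \bigr) \,dy
$$
is real. Let $v \in \bR^N$ with $|v| \leq 2\theta$. Then
$|3S(y,y,v)| \leq y^2/4$, so the integrand has Gaussian decay in the
tube over the segment from $0$ to~$-v$. By Cauchy's theorem we may
replace $y$ by $y - iv$, obtaining
\begin{multline}
\Lambda(p) = (2\pi)^{-N} e^{v^2/2 - S(v,v,v) - p\cdot v}
\int e^{-y^2/2 + 3S(y,y,v)} \\
\cdot \exp\bigl( iS(y,y,y)
+ iy\cdot( v - 3S(v,v,\cdot) - p ) \bigr) \,dy.
\label{eq:shifted}
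\end{multline}

Suppose first that $|p| \leq \theta$. The map
$v \mapsto p + 3S(v,v,\cdot)$ is a contraction of the ball
$|v| \leq 2\theta$ into itself, and we take $v$ to be its fixed point.
Then $\Lambda(p)$ is a positive multiple of $\bE \cos S(Y,Y,Y)$, where
$Y$ is a centred normal vector with covariance matrix at most~$2I$. For
such a vector, the Gaussian Poincaré inequality bounds the variance of
$f(Y)$ by $2\,\bE|\nabla f(Y)|^2$. As $S(Y,Y,Y)$ has mean zero,
$$
\bE\, S(Y,Y,Y)^2 \leq 18\tau^2\, \bE|Y|^4 \leq 72\tau^2 N(N + 2) < 2.
$$
Since $\cos s \geq 1 - s^2/2$, we conclude that $\Lambda(p) > 0$.

If $|p| \geq \theta$, take $v := \theta p/|p|$ in~\eqref{eq:shifted}.
Because $(2\pi)^{-N} \int e^{-y^2/4} \,dy \leq 1$, we get
$$
|\Lambda(p)| \leq \exp\bigl( \tfrac{13}{24}\theta^2 - \theta|p| \bigr)
\leq \exp\bigl( -\tfrac14\theta^2 - \tfrac5{24}\theta|p| \bigr)
\leq e^{-L - 4N|p|}.
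$$
Thus $\Lambda(p) \geq -e^{-L - 4N|p|}$ for all~$p$. The unit ball of
$\bR^N$ has volume at most~$2^N$, so
$\int e^{-4N|p|} \,dp \leq 2^N N!\,(4N)^{-N} \leq 1$, and
$\nu(\psi) \leq e^{-L}$. Finally, since $3\tau \leq \frac14$ and
$q^2/4 \geq |q| - 1$,
$$
-W_\psi(q,p) \leq e^{-L} e^{-q^2/2} e^{-|p| + 3\tau q^2}
\leq e^{1 - L - |q| - |p|} \leq e^{1 - L - |u|}. \qedhere
$$
\end{proof}

\begin{prop}
\label{pr:cubic-fidelity}
$1 - \Ga(\psi) \geq 9 \cdot 10^{-8}\, N^2/L$.
\end{prop}

\begin{proof}
Multiplication by a linear phase does not change~$\Ga$, so we may
replace $\psi$ by $e^{i\Phi}\psi_0$, where
$$
\Phi(x) := \tfrac12 \Bigl( S(x,x,x) - 3 \sum_{j,l} S_{jjl}\, x_l \Bigr).
$$
This is a combination of Hermite polynomials of degree exactly three,
and $\Phi\psi_0$ has Bargmann function $\frac12 S(z,z,z)$. Its norm is
$$
s := \|\Phi\psi_0\| = \frac{\sqrt6}{2}\, \|S\|_2
= \frac{\sqrt6\,N}{2016\sqrt L} < 10^{-3}.
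$$
For polynomials of degree three and the standard normal measure
$\psi_0^2\,dx$, the $L^4$ norm is at most $3^{3/2}$ times the $L^2$
norm \cite[Theorem~5.10]{Janson}. Therefore
$$
\|(e^{i\Phi} - 1 - i\Phi)\psi_0\| \leq \tfrac12 \|\Phi^2\psi_0\|
\leq 14s^2 \leq s/4.
$$

Suppose that $1 - \Ga(\psi) \leq s^2/16$. Projecting $e^{i\Phi}\psi_0$
onto an optimal Gaussian, we find a multiple of a Gaussian within $s/2$
of $(1 + i\Phi)\psi_0$. Let $G_0, G_1, \dots$ be the homogeneous parts
of its Bargmann function. Then
$$
|G_0| \geq \tfrac12, \qquad \|G_1\|,\ \|G_2\| \leq s/2, \qquad
\|G_3\| \geq s/2.
$$
On the other hand, expanding the exponential of a quadratic polynomial
shows that
$$
G_3 = \frac{G_1 G_2}{G_0} - \frac{G_1^3}{3G_0^2}.
$$
The Fock norm of a homogeneous polynomial of degree $j$ is $\sqrt{j!}$
times the Euclidean norm of its symmetric coefficient tensor, and
symmetrization does not increase that norm. Hence
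$\|G_1G_2\| \leq \sqrt3\, \|G_1\|\,\|G_2\|$ and
$\|G_1^3\| \leq \sqrt6\, \|G_1\|^3$. It follows that
$\|G_3\| \leq s^2 + s^3 < s/2$, a contradiction. Thus
$1 - \Ga(\psi) > s^2/16 > 9 \cdot 10^{-8} N^2/L$.
\end{proof}

\begin{thm}
\label{th:optimal}
Let $N \geq 1$ and $0 < \eps < 1$. On $L^2(\bR^N)$ there exist
\begin{enumerate}
\item[\textup{(1)}] a pure state with negativity at most $\eps$, and
\item[\textup{(2)}] a state with nonnegative Wigner function and
impurity at most $\eps$,
\end{enumerate}
for both of which
$$
1 - \Ga \geq 10^{-10} \min\Bigl\{ 1,\ \frac{N^2}{\log(1/\eps)} \Bigr\}.
$$
\end{thm}

\begin{proof}
Take $L := \max\{100N^2,\ 4\log(1/\eps)\}$, so that
$N^2/L \geq 10^{-2} \min\{1, N^2/\log(1/\eps)\}$. Then (1) follows from
Propositions \ref{pr:cubic-negativity} and~\ref{pr:cubic-fidelity}.

For (2), let $\sigma$ be the positive superposition of coherent states
whose Wigner function is
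$$
W_\sigma(u) = e^{1 - L + \sqrt{2N}} \int e^{-|v|}\, W_0(u - v) \,dv.
$$
Since $|v| \leq |u| + |u - v|$ and $\int |u|\, W_0 \,du \leq \sqrt{2N}$,
Jensen's inequality gives $W_\sigma(u) \geq e^{1 - L - |u|}$. Also,
$\int e^{-|v|} \,dv = \pi^N (2N)!/N! \leq (2\pi N)^N$, whence
$\tr\sigma \leq e^{-L/2}$. By Proposition~\ref{pr:cubic-negativity},
the state
$$
\rho := \frac{\ketbra\psi\psi + \sigma}{1 + \tr\sigma}
$$
has a nonnegative Wigner function. Its impurity is at most
$2\tr\sigma \leq e^{-L/4} \leq \eps$. Lastly,
$\Ga(\rho) \leq \Ga(\psi) + e^{-L/2}$, and $e^{-L/2} \leq 10^{-8}/L$
because $L \geq 100$. Hence
$1 - \Ga(\rho) \geq 8 \cdot 10^{-8} N^2/L$, which suffices.
\end{proof}

\begin{remk}
Theorem~\ref{th:optimal} shows that no estimate of the form
$1 - \Ga \leq C\nu^\alpha$, with $\alpha > 0$, holds for pure states,
even when $N = 1$. It also shows that no modulus of stability can be
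independent of~$N$: there are pure states with negativity at most
$e^{-N^2}$ whose distance from the Gaussians is bounded below by an
absolute constant.
\end{remk}

\section{Conclusion and outlook}
\label{sec:outlook}

Theorems \ref{th:main} and~\ref{th:optimal} together determine the
modulus of stability in Hudson's theorem up to absolute factors,
simultaneously in the error and in the number of degrees of freedom. We
have made no effort to optimize those factors. Three questions are left
open by our argument:
\begin{enumerate}
\item[(a)]
for $N = 1$, find the upper limit of
$(1 - \Ga(\psi)) \log(1/\nu(\psi))$ as $\nu(\psi) \to 0$, and decide
whether cubic phase states attain it;
\item[(b)]
for each $N$, find the smallest negativity that can be approached by
pure states whose Gaussian fidelity tends to zero, a number which is
positive by Corollary~\ref{cr:negativity};
\item[(c)]
describe the almost positive idempotents of the twisted product of a
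given finite rank greater than one.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Hudson}
R. L. Hudson, ``When is the Wigner quasi-probability density
non-negative?'', Rep. Math. Phys. \textbf{6} (1974), 249--252.

\bibitem{SotoC}
F. Soto and P. Claverie, ``When is the Wigner function of
multidimensional systems nonnegative?'', J. Math. Phys. \textbf{24}
(1983), 97--100.

\bibitem{Janssen}
A. J. E. M. Janssen, ``A note on Hudson's theorem about functions with
nonnegative Wigner distributions'', SIAM J. Math. Anal. \textbf{15}
(1984), 170--176.

\bibitem{Gross}
D. Gross, ``Hudson's theorem for finite-dimensional quantum systems'',
J. Math. Phys. \textbf{47} (2006), 122107.

\bibitem{MariE}
A. Mari and J. Eisert, ``Positive Wigner functions render classical
simulation of quantum computation efficient'', Phys. Rev. Lett.
\textbf{109} (2012), 230503.

\bibitem{KenfackZ}
A. Kenfack and K. \.Zyczkowski, ``Negativity of the Wigner function as
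an indicator of non-classicality'', J. Opt. B \textbf{6} (2004),
396--404.

\bibitem{AlbarelliGPF}
F. Albarelli, M. G. Genoni, M. G. A. Paris and A. Ferraro, ``Resource
theory of quantum non-Gaussianity and Wigner negativity'', Phys. Rev. A
\textbf{98} (2018), 052350.

\bibitem{TakagiZ}
R. Takagi and Q. Zhuang, ``Convex resource theory of non-Gaussianity'',
Phys. Rev. A \textbf{97} (2018), 062337.

\bibitem{BrockerW}
T. Br\"ocker and R. F. Werner, ``Mixed states with positive Wigner
functions'', J. Math. Phys. \textbf{36} (1995), 62--75.

\bibitem{He}
Z. He, ``Wigner entropy below vacuum: physical counterexamples and
stability limits'', arXiv:2609.13312.

\bibitem{VanHerstraetenCC}
Z. Van Herstraeten, N. J. Cerf and U. Chabaud, ``Wigner-positive
quantum states can have lower entropy than the vacuum'',
arXiv:2609.24670.

\bibitem{MandilaraKC}
A. Mandilara, E. Karpov and N. J. Cerf, ``Extending Hudson's theorem to
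mixed quantum states'', Phys. Rev. A \textbf{79} (2009), 062302.

\bibitem{GBV}
J. M. Gracia-Bond\'ia and J. C. V\'arilly, ``Algebras of distributions
suitable for phase-space quantum mechanics. I'', J. Math. Phys.
\textbf{29} (1988), 869--879.

\bibitem{Folland}
G. B. Folland, \textit{Harmonic Analysis in Phase Space}, Princeton
University Press, Princeton, 1989.

\bibitem{EremenkoF}
A. Eremenko and A. Fryntov, ``Stability in the Marcinkiewicz theorem'',
J. Math. Phys. Anal. Geom. \textbf{17} (2021), 463--467.

\bibitem{MichelenS}
M. Michelen and J. Sahasrabudhe, ``Central limit theorems and the
geometry of polynomials'', arXiv:1908.09020.

\bibitem{FurediL}
Z. F\"uredi and P. A. Loeb, ``On the best constant for the Besicovitch
covering theorem'', Proc. Amer. Math. Soc. \textbf{121} (1994),
1063--1073.

\bibitem{Eldan}
R. Eldan, ``Thin shell implies spectral gap up to polylog via a
stochastic localization scheme'', Geom. Funct. Anal. \textbf{23}
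(2013), 532--569.

\bibitem{GKP}
D. Gottesman, A. Kitaev and J. Preskill, ``Encoding a qubit in an
oscillator'', Phys. Rev. A \textbf{64} (2001), 012310.

\bibitem{Janson}
S. Janson, \textit{Gaussian Hilbert Spaces}, Cambridge University
Press, Cambridge, 1997.

\end{thebibliography}

\end{document}
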